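\documentclass[twocolumn,aps,pra]{revtex4-1}
\usepackage{amsmath,amssymb,braket}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{True long-range order and exact correlations in a pumped flat-band light crystal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an incoherently pumped, frustrated array of Kerr cavities forms a crystal of light with true long-range order at finite pump strength. For the two-dimensional extension of the Lieb chain, the Bragg weight of the photon density equals the squared order parameter of the hard-square gas, although the localized photon states are not orthogonal. It is nonzero whenever the pump exceeds $5.3506$ times the loss, also with hopping disorder. For a sawtooth-type array we prove a uniform many-body gap, so that the bandwidth and strength of the pump can be chosen independently of the system size. We also solve the Lieb chain exactly and find that its reported algebraic correlations are cut off at every finite pump strength.
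\end{abstract}

\maketitle

Photons leak out of every cavity, so a many-body phase of light has to be sustained by a drive. Frequency-selective reservoirs can do this by refilling a chosen set of levels and leaving the others empty \cite{kapit,lebreuilly}. This principle has been used to stabilize a photonic Mott insulator \cite{ma}. A crystal is a more demanding target, because it must break a lattice symmetry and keep its order over arbitrary distances while losses create defects. Here, we prove that on-site repulsion, a flat band and a homogeneous incoherent pump suffice, and we determine the order parameter exactly.

The closest earlier work is that of Biondi, Blatter and Schmidt \cite{bbs}, who replaced the coherent drive of Ref.~\cite{biondi} by a narrow-band incoherent pump. They obtained the flat-band populations of a Lieb chain and reported quasi-long-range order, $g^{(2)}_{1,2j}\simeq1-1/j$. This law rests on short chains and on a strong-pump expansion that neglects the overlap of the localized states. Their pump must also resolve a gap that they found to shrink exponentially with the length. In equilibrium, flat-band ground states have been classified \cite{motruk}, and their counting has been mapped to classical hard-core gases \cite{zhitomirsky,derzhko}. This mapping predicts crystallization \cite{richter}, as do projected models and numerics \cite{huber,schnack}. For overlapping states, however, counting gives only the partition function. The photon correlations depend on the inverse of a many-body overlap matrix, and it is these that we determine.

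Let $\Lambda\subset\mathbb Z^d$ be finite. We place a cavity $C$ on each site $j\in\Lambda$ and two cavities $A,B$ on each bond $e$ touching $\Lambda$. Their annihilation operators are $c_j,a_e,b_e$, collectively $p_x$. We write $n_j=c_j^\dagger c_j$, and $\hat n$ for the total photon number. With
\begin{equation}
D_e=a_e+\sum_{j\in e\cap\Lambda}t_{ej}c_j,\qquad W=\sum_xp_x^{\dagger2}p_x^2,
\end{equation}
and $J,U>0$, the Bose-Hubbard Hamiltonian is
\begin{equation}
H=\sum_e\big[\omega_Bb_e^\dagger b_e+J(b_e^\dagger D_e+{\rm H.c.})\big]+UW.
\label{H}
\end{equation}
The hopping ratios $t_{ej}$ are arbitrary numbers in a fixed interval $[t_-,t_+]$ with $t_->0$. For $d=1$ and $t_{ej}=1$ this is the chain of Ref.~\cite{bbs}. For $d=2$ it is the Lieb lattice with a stub $A$ attached to every $B$ cavity. We also consider the array without $B$ cavities,
\begin{equation}
H_+=J\sum_eD_e^\dagger D_e+UW,
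\label{Hplus}
\end{equation}
which is a sawtooth chain for $d=1$ and Tasaki's lattice \cite{tasaki} for $d=2$.

Both Hamiltonians annihilate the plaquette states
\begin{equation}
\ket\sigma=\prod_{j\in\sigma}y_j\ket{\rm vac},\qquad y_j=c_j^\dagger-\sum_{e\ni j}t_{ej}a_e^\dagger,
\label{plaq}
\end{equation}
where $\sigma\subset\Lambda$ contains no two neighbors. These states are linearly independent but not orthogonal. We call their span $\mathcal K$ and the orthogonal projector onto it $\Pi$.

Every cavity loses photons at a rate $\kappa$ and is pumped at a rate $P$ through a filter centered on the flat band. We impose an arbitrary cutoff $\hat n\le n_{\max}$ with $n_{\max}\ge|\Lambda|$, on which no result depends. In each of the following two settings the steady state is
\begin{equation}
\rho=\frac{z^{\hat n}\,\Pi}{Z},\qquad z=\frac P\kappa,\qquad Z=\sum_\sigma z^{|\sigma|}.
\label{rho}
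\end{equation}
All proofs are given in the Supplemental Material.

(i) \emph{Narrow Lorentzian pump.} Take $H$ with the master equation of Ref.~\cite{bbs} and filter width $\Gamma$. For almost all $(\omega_B,U)$, its stationary solution converges to \eqref{rho} as $\Gamma,\kappa\to0$ at fixed $z$ and $\Lambda$. This justifies the flat-band projection used there and reproduces its populations.

(ii) \emph{Pump of fixed bandwidth.} Take $H_+$ with $\zeta=4dt_+^2<1$. Then, for every $\Lambda$ and all photon numbers, $H_+\ge\Delta_0(1-\Pi)$ with
\begin{equation}
\Delta_0=\frac{t_-^4\min(J,U)}{6d}\bigg(1-\sqrt{\frac{2\zeta}{1+\zeta}}\bigg)>0.
\label{gap}
\end{equation}
Following the idea of sharp-edged pump spectra \cite{lebreuilly}, choose a smooth filter amplitude with $S(0)=1$ and $S(\omega)=0$ for $|\omega|\ge\Delta_0$. We describe it by the Lindblad equation for a structured reservoir \cite{lindblad}, without Lamb shift,
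\begin{equation}
\begin{split}
\dot\rho&=i[\rho,H_+]+\sum_x\big(\kappa\,\mathcal D[p_x]+P\,\mathcal D[L_x]\big)\rho,\\
L_x&=\sum_{E,E'}S(E'-E)\,\Pi_{E'}\,p_x^\dagger\,\Pi_E .
\end{split}
\label{me}
\end{equation}
Here $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$, and $\Pi_E$ are the spectral projectors of the Hamiltonian. The operator $L_x$ is the on-site field $p_x^\dagger$ filtered over a time of order $1/\Delta_0$. The state \eqref{rho} is the exact and unique steady state of \eqref{me} for all $\kappa,P>0$ and all $\Lambda$. No parameter has to be scaled with the size of the array.

We first solve the chain of Ref.~\cite{bbs}, with $\Lambda=\{1,\dots,N\}$ and $t_{ej}=1$. Let $f_k=0,1,3,8,21,\dots$ for $k=0,1,2,\dots$ be every second Fibonacci number. Define the block orbitals
\begin{equation}
\phi_{s,\ell}=\frac1{\sqrt{f_\ell f_{\ell+1}}}\sum_{k=1}^\ell(-1)^{\ell-k}f_k\,y_{s+k}.
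\label{block}
\end{equation}
A configuration $\sigma=\{j_1<\dots<j_n\}$ defines blocks with offsets $s_1=0$, $s_i=j_{i-1}+1$ and lengths $\ell_i=j_i-s_i$. The product states $\prod_i\phi_{s_i,\ell_i}\ket{\rm vac}$ turn out to be an \emph{orthonormal} basis of $\mathcal K$. Hence $\rho$ is their mixture with weights $z^n/Z$, which determines all equal-time correlators for every $N$ and $z$.

For $N\to\infty$, set $\lambda=(1+\sqrt{1+4z})/2$, $\theta=1-1/\lambda$, and
\begin{equation}
u_s=\frac{\theta+(-\theta)^s}{1+\theta},\qquad w_{\ell k}=\frac{\lambda-1}{\lambda^\ell}\,\frac{f_k^2}{f_\ell f_{\ell+1}}.
\end{equation}
With the conventions $u_s=0$ for $s<0$ and $\braket{n_j}=0$ for $j\le0$, we obtain for $i<j$
\begin{equation}
\begin{split}
\braket{n_j}&=\sum_{\ell\ge k\ge1}w_{\ell k}\,u_{j-k},\\
\braket{n_in_j}&=\sum_{\ell\ge k\ge1}w_{\ell k}\,u_{i-k}\braket{n_{j-i+k-\ell-1}}.
\end{split}
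\label{exact}
\end{equation}
The connected correlator decays exponentially at every finite $z$. For $z\ge4$, the coherence $g^{(2)}_{1,j}=\braket{n_1n_j}/\braket{n_1}\braket{n_j}$ behaves at large $j$ as
\begin{equation}
g^{(2)}_{1,j}-1\sim-A(z)\,(-1)^je^{-j/\xi},\qquad\xi=\frac1{\ln(1/\theta)},
\label{xi}
\end{equation}
with $A(z)>0$. At strong pumping, $\xi\simeq\sqrt{P/\kappa}$.

An algebraic law appears in the opposite order of limits. For odd $N$, $j\ge2$ and $r=(N+1)/2-j\ge1$,
\begin{equation}
\lim_{z\to\infty}g^{(2)}_{1,2j}=1-\frac7{8j+1+9/(56r+7)}.
\label{alg}
\end{equation}
This is the exact form of the result of Ref.~\cite{bbs}. Its exponent is one, and the overlaps reduce its amplitude to $7/8$. By Eq.~\eqref{xi}, it does not survive in a long chain at fixed pump strength.

True order arises for $d=2$. Let $\Omega$ be a square window of $V=L^2$ sites, and consider the staggered intensity of its $C$ cavities,
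\begin{equation}
R=\sum_{j\in\Omega}\epsilon_j\nu_jn_j,\qquad\nu_j=1+\sum_{e\ni j}t_{ej}^2,
\end{equation}
with $\epsilon_j=\pm1$ on the even and odd sublattices. In a clean array $\nu_j$ is a constant, and $\braket{R^2}/V$ is proportional to the density structure factor at $(\pi,\pi)$. We compare $R$ with the classical hard-square gas $\mu(\sigma)=z^{|\sigma|}/Z$. Let $m_*(z)$ be half the difference of the sublattice densities in its even Gibbs state. For every $z>0$, every choice of the $t_{ej}$, and every sequence of arrays exhausting the plane,
\begin{equation}
\lim_{L\to\infty}\ \limsup_{\Lambda\uparrow\mathbb Z^2}\ \Big\langle\Big(\frac{|R|}V-m_*(z)\Big)^{\!2}\Big\rangle=0.
\label{main}
\end{equation}
In particular, in the same limit,
\begin{equation}
\frac1{V^2}\sum_{i,j\in\Omega}\epsilon_i\epsilon_j\,\nu_i\nu_j\braket{n_in_j}\ \longrightarrow\ m_*(P/\kappa)^2 .
\label{bragg}
\end{equation}

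Equations \eqref{main} and \eqref{bragg} are our main result. A single photon-counting image of a large window shows a checkerboard of contrast $m_*$, and the photon density has a Bragg peak at $(\pi,\pi)$ if and only if hard squares have more than one Gibbs state. They are known to have several for $z>5.3506$ \cite{blanca} and only one for $z<2.538$ \cite{sinclair}. The light crystal therefore has true long-range order whenever
\begin{equation}
P>5.3506\,\kappa ,
\end{equation}
and the peak is absent for $P<2.538\,\kappa$. Series expansions place the classical transition at $z\approx3.796$ \cite{baxter}. In the ordered regime an arbitrarily distant boundary can select either sign of $R$, so a clean array breaks translation symmetry spontaneously. Hopping disorder changes the weights $\nu_j$ but leaves the threshold exactly where it is.

The required pump is modest. The circuit QED rates proposed in Ref.~\cite{bbs} correspond to $P/\kappa=20$. In the chain this gives $\lambda=5$ and $\xi\approx4.5$ cells, whereas in the plane the same ratio lies well inside the crystal. Setting (ii) applies in the plane for $t_+<1/\sqrt8$. We have not optimized this range or the bound \eqref{gap}.

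Several questions remain. A Lorentzian of fixed width populates dispersive states at a small rate per site, and our results do not cover this perturbation in an infinite array. We have also not treated lattices whose flat band touches a dispersive band, or the time needed to grow a single crystalline domain.

\section*{Supplemental Material}

\paragraph*{Zero-energy manifold.}
The $y_j$ create a basis of the one-photon states annihilated by all $b_e$ and $D_e$. Every many-photon state annihilated by these operators is therefore a polynomial in the $y_j$ applied to the vacuum. On such polynomials $c_j$ acts as $\partial_j=\partial/\partial y_j$, and $a_e$ acts as $-\sum_jt_{ej}\partial_j$. The condition $W\psi=0$ then says that $\partial_j^2$ annihilates the polynomial for each site, and $\partial_i\partial_j$ for each pair of neighbors. Thus
\[
\mathcal K=\{\psi:\ b_e\psi=D_e\psi=p_x^2\psi=0\ \text{for all }e,x\}.
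\]
It follows that $p_x\mathcal K\subset\mathcal K$ and $\ker H_+=\mathcal K$.

To find $\ker H$, shift $\omega_B$ and $U$ by the same amount $v$, and choose eigenvalues and eigenvectors analytic in $v$. Except at isolated values of $v$, the kernel is spanned by branches whose eigenvalue vanishes identically. On such a branch the Hellmann-Feynman theorem gives $\braket{\sum_eb_e^\dagger b_e+W}=0$, so $b_e\psi=p_x^2\psi=0$. Then $0=H\psi=J\sum_eb_e^\dagger D_e\psi$ is a sum of orthogonal vectors, and $D_e\psi=0$. By Fubini's theorem, $\ker H=\mathcal K$ for almost all $(\omega_B,U)$.

\paragraph*{Uniform gap.}
As is usual for frustration-free models \cite{knabe}, we bound the square of a Hamiltonian from below. Define
\[
X=\sum_eD_e^\dagger D_e,\qquad Y=\sum_{\langle ij\rangle}n_in_j+\frac12\sum_jn_j(n_j-1),
\]
and $d_j=\sum_{e\ni j}t_{ej}D_e$. By the preceding argument, $\ker(X+Y)=\mathcal K$.

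Normal ordering with $[D_e,D_{e'}^\dagger]=\delta_{ee'}+\sum_jt_{ej}t_{e'j}$, and dropping the positive quartic term, gives
\[
\|X\psi\|^2\ge\braket X+\sum_j\|d_j\psi\|^2 .
\]
Each site has $2d$ bonds and each bond has at most two sites, so the Cauchy-Schwarz inequality gives $\sum_j\|d_j\psi\|^2\le\zeta\braket X$. Hence
\begin{equation}
\sum_j\|d_j\psi\|^2\le\frac\zeta{1+\zeta}\|X\psi\|^2.
\label{g1}
\end{equation}
Next, $[c_j,Y]=c_jh_j$, where $h_j=n_j-1+\sum_{i\sim j}n_i$ is the decrease of $Y$ when a photon is removed from $j$. On occupied sites $0\le h_j\le Y$, and $\sum_jn_jh_j=2Y$. Therefore
\begin{equation}
\sum_j\|[c_j,Y]\psi\|^2=\sum_j\braket{n_jh_j^2}\le2\|Y\psi\|^2.
\label{g2}
\end{equation}
Commuting $D_e$ through $Y$ gives
\[
\braket{X\psi|Y\psi}=\sum_e\braket{D_e\psi|Y|D_e\psi}+\sum_j\braket{d_j\psi|[c_j,Y]\psi}.
\]
The first sum is nonnegative. By \eqref{g1} and \eqref{g2}, the second has modulus at most $\eta\|X\psi\|\|Y\psi\|$, where $\eta=\sqrt{2\zeta/(1+\zeta)}<1$. Since $X^2\ge X$ and $Y^2\ge Y$,
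\[
(X+Y)^2\ge(1-\eta)(X^2+Y^2)\ge(1-\eta)(X+Y).
\]
Thus $X+Y\ge(1-\eta)(1-\Pi)$.

It remains to compare $X+Y$ with $H_+$. For a bond $e=\langle ij\rangle$, let $W_e$ be the part of $W$ on its three cavities. We claim that
\begin{equation}
n_in_j\le2t_-^{-4}\big(W_e+D_e^\dagger D_e\big).
\label{g3}
\end{equation}
Both sides conserve the photon number $k$ of these cavities. For $k\ge4$ we have $W_e\ge2$, and so $n_in_j\le(n_i^2+n_j^2)/2\le1+W_e\le2W_e$. For $k\le3$ we use the identity
\[
\begin{split}
2t_{ei}t_{ej}c_ic_j={}&a_e^2-t_{ei}^2c_i^2-t_{ej}^2c_j^2\\
&-(a_e-t_{ei}c_i-t_{ej}c_j)D_e .
\end{split}
\]
Since $t_+<1/2$ and $D_e$ leaves at most two photons, the last term applied to $\psi$ has norm at most $\sqrt3\|D_e\psi\|$. Cauchy-Schwarz then gives $4t_-^4\braket{n_in_j}\le(4+\frac18)\braket{W_e+D_e^\dagger D_e}$, which proves \eqref{g3}.

Summing \eqref{g3} over bonds and using $\sum_eW_e\le2dW$ yields $X+Y\le6d\,t_-^{-4}(X+W)$. As $H_+\ge\min(J,U)(X+W)$, the bound \eqref{gap} follows.

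\paragraph*{Steady state.}
Put $\bar p_x=p_x\Pi=\Pi p_x\Pi$. In setting (ii), the gap implies $L_x\Pi=\bar p_x^\dagger$ and $L_x^\dagger\Pi=\bar p_x$. The state \eqref{rho} commutes with the Hamiltonian and satisfies
\[
\bar p_x\rho\bar p_x^\dagger=z\,\bar p_x\bar p_x^\dagger\rho,\qquad\bar p_x^\dagger\rho\bar p_x=z^{-1}\bar p_x^\dagger\bar p_x\rho .
\]
The loss terms therefore sum to $\sum_x(P\bar p_x\bar p_x^\dagger-\kappa\bar p_x^\dagger\bar p_x)\rho$, and the pump terms sum to the negative of this. So $\rho$ is stationary.

For uniqueness we use two standard facts about finite-dimensional Lindblad equations. The positive and negative parts of a stationary Hermitian operator are stationary, and the support of a stationary state is invariant under all jump operators. A second stationary operator would thus give two stationary states with orthogonal supports. This is impossible, because every nonzero subspace invariant under all $p_x$ contains the vacuum.

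In setting (i), the master equation is \cite{bbs}
\[
\begin{split}
\dot\rho={}&i[\rho,H]+\kappa\sum_x\mathcal D[p_x]\rho\\
&+\frac P2\sum_x\big(p_x^\dagger\rho\,\tilde p_x-\rho\,\tilde p_xp_x^\dagger+{\rm H.c.}\big),
\end{split}
\]
where $\tilde p_x=\sum_\omega p_x(\omega)/(1-2i\omega/\Gamma)$ and $p_x(\omega)=\sum_E\Pi_{E-\omega}p_x\Pi_E$. Stationary solutions exist because the trace is conserved. Normalize them in Hilbert-Schmidt norm, and let $\rho_0$ be a limit point as $\Gamma,\kappa\to0$. Then $[\rho_0,H]=0$.

Apply the map $\sum_E\Pi_E(\cdot)\Pi_E$ to the stationary equation, which removes the commutator. Divide by $\kappa$ and take the limit, in which $\tilde p_x\to p_x(0)$. The result is
\[
\sum_x\Big(\sum_\omega\mathcal D[p_x(\omega)]+z\,\mathcal D[p_x(0)^\dagger]\Big)\rho_0=0 .
\]
If $\ker H=\mathcal K$, then $p_x(\omega)\Pi=\delta_{\omega0}\,\bar p_x$, and \eqref{rho} solves this equation as before. The uniqueness argument also applies, since $p_x=\sum_\omega p_x(\omega)$. Every limit point is thus a nonzero multiple of \eqref{rho}, which proves (i).

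\paragraph*{Orthogonalization of the chain.}
The overlap of $y_i\ket{\rm vac}$ with $y_j\ket{\rm vac}$ is $3\delta_{ij}+\delta_{|i-j|,1}$. Because $f_{k+1}=3f_k-f_{k-1}$, the sum in \eqref{block} is orthogonal to $y_{s+1},\dots,y_{s+\ell-1}$ and has overlap $f_{\ell+1}$ with $y_{s+\ell}$. Its squared norm is therefore $f_\ell f_{\ell+1}$, and at fixed $s$ the orbitals $\phi_{s,\ell}$ are orthonormal.

Order the cavities as $A_1,C_1,A_2,C_2,\dots$. The orbital $\phi_{s,\ell}$ lives on the segment from $A_{s+1}$ to $A_{s+\ell+1}$, and the next block starts at $A_{s+\ell+2}$. A product of blocks thus lies in $\mathcal K$, and its $i$th photon from the left always belongs to its $i$th block. The overlap of two such products with equal photon number is consequently the product of the overlaps of their $i$th orbitals. At the first block where they differ, the offsets agree and the lengths do not, so that factor vanishes. There is one product for each $\sigma$, so they form an orthonormal basis.

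\paragraph*{Density-density correlator of the chain.}
In a basis state the blocks are independent. A block $(s,\ell)$ has its photon on $C_{s+k}$ with probability $f_k^2/(f_\ell f_{\ell+1})$. The partition function obeys $Z_N=Z_{N-1}+zZ_{N-2}$ and grows as $\lambda^N$, with $z=\lambda(\lambda-1)$. The first $n$ block lengths therefore have probability
\[
\frac{z^nZ_{N-j_n-1}}{Z_N}\ \longrightarrow\ \prod_{i=1}^nq_{\ell_i},\qquad q_\ell=\frac{\lambda-1}{\lambda^\ell}.
\]
Successive offsets differ by $\ell+1$. The probability that $s$ is an offset thus has the generating function
\[
\frac1{1-\sum_\ell q_\ell v^{\ell+1}}=\frac{1-v/\lambda}{(1-v)(1+\theta v)}=\sum_su_sv^s .
\]
After each block the process starts afresh, and no block holds two photons. This gives Eq.~\eqref{exact}. Since $\sum_kw_{\ell k}\le q_\ell$, the connected correlator is $O(\vartheta^{j-i})$ for any $\vartheta>\max(\theta,1/\lambda)$.

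Now let $z\ge4$, so that $\lambda>5/2$ and $\theta>1/\lambda$. Set $w_k=\sum_{\ell\ge k}w_{\ell k}$ and $\pi_\ell=w_{\ell1}/w_1$. Equation \eqref{exact} gives $\braket{n_j}=\alpha+\beta(-\theta)^j+O(\lambda^{-j})$ with $\alpha>0$, and $g^{(2)}_{1,j}-1=(\beta\gamma/\alpha)(-\theta)^j+o(\theta^j)$, where
\[
\beta=\sum_k\frac{w_k(-\theta)^{-k}}{1+\theta},\qquad\gamma=\sum_\ell\pi_\ell\big[(-\theta)^{-\ell-1}-1\big].
\]
We have $2.6<f_{k+1}/f_k\le3$ for $k\ge1$. Hence $w_{k+1}/w_k<4/(3\lambda)<\theta$, so the series for $\beta$ alternates with decreasing terms and $\beta<0$.

Similarly, $\pi_{\ell+1}/\pi_\ell<1/(6\lambda)$. In $\gamma$ the odd terms are positive, and the first exceeds $\pi_1/(\lambda\theta^2)$. The even terms have total modulus at most $2\pi_1\theta^{-2}\chi/(1-\chi^2)$ with $\chi=1/(6\lambda-6)$, which is less than $0.6\,\pi_1/(\lambda\theta^2)$. So $\gamma>0$, and \eqref{xi} holds with $A=-\beta\gamma/\alpha$.

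Finally, let $N=2n_0-1$ and $z\to\infty$. The state with $n_0$ photons gives $\braket{n_1}\to1/3$ and leaves all even $C$ cavities empty. In the next sector, the $n_0-1$ blocks exceed length one by at most two units in total. Label these states by $1\le a\le b\le n_0$, the indices of the blocks that receive the extra units, where $n_0$ means unused. Only block $j$ can occupy $C_{2j}$, in the following cases:
\[
\begin{array}{c|c|c}
\text{case}&\text{number of states}&\text{probability}\\ \hline
a<j<b&(j-1)r&1/3\\
a<j=b&j-1&1/24\\
a=j<b&r&3/8\\
a=j=b&1&3/56
\end{array}
\]
Thus $z\braket{n_{2j}}\to(j-1)F+F'$, with $F=(8r+1)/24$ and $F'=3(7r+1)/56$. In these states $C_1$ is occupied with probability $1/24$ if $a=1$, and $1/3$ otherwise. Hence $1-g^{(2)}_{1,2j}\to\frac78F/[(j-1)F+F']$, which is Eq.~\eqref{alg}.

\paragraph*{Long-range order in two dimensions.}
We use a non-Hermitian operator that is diagonal in the plaquette basis. We show that it is nearly Hermitian in the steady state and that its Hermitian part is nearly $R$. Write $\|O\|_\rho^2=\Tr(\rho\,O^\dagger O)$, and let $C$ denote constants that depend only on $t_+$. For $\Omega\subset\Lambda$ define
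\[
M=\sum_{j\in\Omega}\epsilon_j\,y_jc_j,\qquad m(\sigma)=\sum_{j\in\sigma\cap\Omega}\epsilon_j .
\]
Since $c_j$ acts as $\partial_j$, we have $M\ket\sigma=m(\sigma)\ket\sigma$.

For each integer $m$, let $\Theta_m$ project orthogonally onto the span of the $\ket\sigma$ with $m(\sigma)\le m$, and put $Q_m=\Theta_m-\Theta_{m-1}$. These projectors commute with $\hat n$ and $\rho$. Counting dimensions at each photon number shows that $\Tr(\rho Q_m)=\mu_m$, the classical probability that $m(\sigma)=m$. The operator $M-m$ maps the range of $\Theta_m$ into that of $\Theta_{m-1}$. Hence $M\Pi=M_0+T$ with
\[
M_0=\sum_mm\,Q_m,\qquad T=\sum_m\Theta_{m-1}MQ_m .
\]
The Hermitian operator $M_0$ has exactly the classical distribution.

To bound $T$ we use a trace identity familiar from the theory of nearly normal operators \cite{berger}. Let $\Theta$ be any of the $\Theta_m$, which include $\Pi$. From $M\Theta=\Theta M\Theta$ and cyclicity of the trace,
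\begin{equation}
\Tr\big[z^{\hat n}\Theta M(1-\Theta)M^\dagger\big]=\Tr\big(z^{\hat n}\Theta[M,M^\dagger]\big)\le CVZ .
\label{trace}
\end{equation}
The inequality holds because $[M,M^\dagger]$ is a sum of $O(V)$ terms $p_x^\dagger p_{x'}$ with bounded coefficients, and states in $\mathcal K$ have no double occupancy.

As $Q_m\le1-\Theta_{m-1}$, Eq.~\eqref{trace} gives $\|\Theta_{m-1}MQ_m\|_\rho^2\le CV$. The same quantity is also at most $\|M\Pi\|^2\mu_m\le CV^2\mu_m$. Terms with different $m$ are orthogonal in this norm, so
\begin{equation}
\|T\|_\rho^2\le C\,\Sigma,\qquad\Sigma=\sum_m\min(V,V^2\mu_m)\ge V.
\end{equation}
Because $T$ commutes with $\rho$, we have $\|T^\dagger\|_\rho=\|T\|_\rho$. Taking $\Theta=\Pi$ in \eqref{trace} gives $\|(1-\Pi)M^\dagger\|_\rho^2\le CV$. With $M^\dagger\Pi=M_0+T^\dagger+(1-\Pi)M^\dagger\Pi$ we conclude that
\begin{equation}
\big\|\tfrac12(M+M^\dagger)-M_0\big\|_\rho^2\le C\,\Sigma .
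\label{herm}
\end{equation}

We now relate $M$ to $R$. The definition of $d_j$ gives
\[
y_j=\nu_jc_j^\dagger+\sum_{e=\langle ij\rangle}t_{ei}t_{ej}c_i^\dagger-d_j^\dagger .
\]
Neighboring sites have opposite $\epsilon$, so the hopping terms $c_i^\dagger c_j$ on bonds inside $\Omega$ cancel in $M+M^\dagger$. This leaves
\[
\tfrac12(M+M^\dagger)=R+R_\partial-\tfrac12(G+G^\dagger),
\]
where $G=\sum_{j\in\Omega}\epsilon_jd_j^\dagger c_j$. The boundary term $R_\partial$ involves at most $4L$ bonds, so $\|R_\partial\|_\rho^2\le CV$. For normalized $\psi\in\mathcal K$ we have $G^\dagger\psi=0$ and $d_ic_j\psi=0$. Therefore
\[
\|G\psi\|^2=\sum_{i,j\in\Omega}\epsilon_i\epsilon_j\,[d_i,d_j^\dagger]\braket{c_i\psi|c_j\psi}\le CV,
\]
since the commutators are bounded numbers that vanish beyond a fixed distance. Together with \eqref{herm}, this gives, uniformly in $\Lambda$ and $z$,
\begin{equation}
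\|R-M_0\|_\rho^2\le C\,\Sigma .
\label{key}
\end{equation}

The classical input is as follows. The even and odd Gibbs states of the hard-square gas are extremal, invariant under even translations, and exchanged by a unit shift. The Gibbs state is unique exactly when their site densities agree, that is, when $m_*=0$ \cite{berg}. At every $z$ there are no other extremal Gibbs states (Theorem 6.3 of Ref.~\cite{georgii}). Any limit point of $\mu$ as $\Lambda\uparrow\mathbb Z^2$ is a Gibbs state, and hence a mixture of these two. By the ergodic theorem, $|m|/V\to m_*$ in probability as $L\to\infty$, uniformly over the mixtures.

Fix $\delta>0$. At most $4\delta V+2$ integers lie within $\delta V$ of $\pm m_*V$, and each contributes at most $V$ to $\Sigma$. Thus
\[
\frac\Sigma{V^2}\le4\delta+\frac2V+\mu\Big(\Big|\frac{|m|}V-m_*\Big|>\delta\Big).
\]
Since $\delta$ is arbitrary, $\|R-M_0\|_\rho/V\to0$ in the limit taken in \eqref{main}.

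Finally, $M_0$ commutes with $\rho$, so $\|R-M_0\|_\rho$ is the Hilbert-Schmidt norm of $R\rho^{1/2}-\rho^{1/2}M_0$. Taking matrix elements between eigenvectors of $R$ and of $M_0$ shows that
\[
\|\Phi(R)-\Phi(M_0)\|_\rho\le\|R-M_0\|_\rho
\]
for any function $\Phi$ with Lipschitz constant one. The choice $\Phi(v)=|v|-m_*V$ proves Eq.~\eqref{main}, and Eq.~\eqref{bragg} follows. If the boundary of $\Lambda$ selects the even or the odd Gibbs state, as a diamond with outermost sites of that parity does, then \eqref{key} gives $R/V\to+m_*$ or $-m_*$, respectively.

\end{document}
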